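\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\AKh}{\operatorname{AKh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title{Detection of curves by the Khovanov homology of thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asaeda, Przytycki and Sikora defined homology groups of links $L\subset F\times I$, graded by combinations of curves in $F$. For every compact orientable surface $F$ and every essential curve or arc $c$, we prove that $L$ can be isotoped off $c\times I$ if and only if no curve occurring in the grading of its homology crosses $c$. We deduce the conjecture of Xie and Zhang that the homology has rank two over $\Z/2$ only when $L$ is isotopic to a simple closed curve in $F$. It was previously known for surfaces of genus zero and for the closed torus. We also show that the homology recognizes minimal genus representatives of virtual knots, and we prove the categorified wrapping number conjecture for wrapping numbers at most five.
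\end{abstract}

\maketitle

\section{Introduction}

Khovanov's link homology \cite{K} was extended to $I$-bundles over surfaces by Asaeda, Przytycki and Sikora. For an orientable surface $F$, their main result \cite[Theorem 6.2, Corollary 8.2]{APS} gives isotopy invariants $H_{ijs}(L)$ of framed links $L\subset F\times I$ which determine the class of $L$ in the Kauffman bracket skein module. The index $s$ is an integer combination of simple closed curves. Invariance yields an obstruction: if $L$ can be isotoped off $c\times I$, then $H_{ijs}(L)=0$ whenever $s$ involves a curve which must cross $c$. The goal of this paper is to prove the converse on every compact orientable surface.

Kronheimer and Mrowka \cite{KM} showed that Khovanov homology detects the unknot. For the annulus \cite{XZ1} and the closed torus \cite{XZ2}, Xie and Zhang proved the converse above, and showed that only simple closed curves have homology of rank two. They asked whether the rank two statement holds on all surfaces \cite[Question 1.4]{XZ2}. Li, Xie and Zhang stated this as \cite[Conjecture 1.1]{LXZ} and proved it in genus zero. These papers use instanton homology adapted to the surface at hand. We instead embed $F\times I$ in a solid torus and reduce the problem to annular Khovanov homology.

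In Section \ref{s_chain} we recall the chain complex. In Section \ref{s_wrap} we state the main theorem. Besides the converse above, it shows that small intersection numbers of $L$ with $c\times I$ can be read from the homology when $c$ is an arc or is homologically non-trivial, and $F$ is not a torus. Whether all intersection numbers can be read in this way remains open. We reduce that question, except on the torus, to Grigsby's conjecture for the annulus.

In Section \ref{s_detect} we deduce the conjecture of Xie and Zhang in full, and give an application to virtual knots. In Section \ref{s_solid} we derive the main theorem from three statements about links in a solid torus. The longer proofs are collected in Section \ref{s_proofs}.

\section{Chain groups}\label{s_chain}

Throughout, $F$ is a compact connected oriented surface, $I=[-1,1]$, and all homology theories of links have coefficients in $\FF=\Z/2$. A simple closed curve is \emph{trivial} if it bounds a disk, and \emph{essential} otherwise. A properly embedded arc is \emph{essential} if it is not homotopic into $\partial F$ relative to its endpoints. Let $\C(F)$ be the set of isotopy classes of essential simple closed curves.

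A \emph{multicurve} is a possibly empty disjoint union of essential simple closed curves. Its isotopy class is an element $t=\sum t_\gamma\gamma$ of $\N\C(F)$. We put $|t|=\sum t_\gamma$, and write $t\le t'$ if $t_\gamma\le t'_\gamma$ for all $\gamma$.

Let $D\subset F$ be a diagram of a non-empty link $L$. A Kauffman state $\sigma$ puts a marker $\pm$ at each crossing and so determines a smoothing $D_\sigma$. An enhanced state also labels each circle of $D_\sigma$ by $\pm$. Let $i$ be the sum of the markers, let $\tau$ be the sum of the labels of the trivial circles, and put $j=i+2\tau$. Let $s\in\Z\C(F)$ be the sum of the essential circles, each multiplied by its label.

The enhanced states form a basis of the complex $C(D)$ of \cite{APS}. Its differential changes one marker from $+$ to $-$, keeps the labels of the circles not involved, and preserves $j$ and $s$. Write $u_\pm$ for a labeled trivial circle and $e_\pm$ for a labeled essential one. The non-zero merges and splits are
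\begin{gather}
u_-u_\pm\mapsto u_\pm,\qquad u_-\mapsto u_+u_-+u_-u_+,\qquad u_+\mapsto u_+u_+,\label{d1}\\
u_-e_\pm\mapsto e_\pm,\qquad e_\pm\mapsto u_+e_\pm,\qquad e_\pm e_\mp\mapsto u_+,\qquad u_-\mapsto e_+e_-+e_-e_+.\label{d2}
\end{gather}
A change of marker may also turn one circle into one circle. Both are then non-separating, and the contribution to the differential is zero.

Put $H_s(L)=\bigoplus_{i,j}H_{ijs}(L)$ and $H(L)=\bigoplus_sH_s(L)$. These spaces do not depend on the framing. Two properties follow at once from (\ref{d1}) and (\ref{d2}).
\begin{itemize}
\item[(S)] Changing the sign of one coefficient of $s$ does not change $H_s(L)$ up to isomorphism.
\item[(E)] Suppose that $D$ lies in a subsurface $F'\subset F$ whose essential curves are essential in $F$. Then $D$ has the same complex in $F'$ as in $F$, and the gradings are related by the natural map $\Z\C(F')\to\Z\C(F)$.
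\end{itemize}

\begin{lemma}\label{rank}
If $L$ has $r$ components, then $\dim H(L)\ge 2^r$.
\end{lemma}

\begin{proof}
Let $D$ have $n$ crossings, and put $f(D)=(-1)^n\sum_\sigma(-2)^{|D_\sigma|}$, where $|D_\sigma|$ is the number of circles. The two smoothings of a crossing have $r-1$ and $r-1$ components, or $r$ and $r+1$ components. Hence $f(D)=(-2)^r$ by induction on $n$. On the other hand, $(-1)^nf(D)$ counts the enhanced states with the sign $(-1)^{(j-i)/2+\sum s_\gamma}$. It is therefore a signed sum of Euler characteristics of the complexes $C_{*js}(D)$, and $|f(D)|\le\dim H(L)$.
\end{proof}

\section{Wrapping numbers}\label{s_wrap}

Let $c\subset F$ be an essential simple closed curve or arc. The \emph{wrapping number} $w(L,c)$ is the least number of transverse intersections with $c\times I$ of a link isotopic to $L$. Denote geometric intersection numbers by $\gamma\cdot c$, and put
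$$s\cdot c=\sum_\gamma|s_\gamma|\,(\gamma\cdot c),\qquad m(L,c)=\max\{s\cdot c: H_s(L)\ne0\}.$$
Some diagram of $L$, and with it each of its smoothings, meets $c$ in $w(L,c)$ points. Therefore
\begin{equation}\label{easy}
m(L,c)\le w(L,c),\qquad m(L,c)\equiv w(L,c)\pmod 2.
\end{equation}
When $F$ is an annulus and $c$ is a spanning arc, Grigsby's \emph{categorified wrapping number conjecture} asserts that $m=w$; see \cite[Conjecture 1.2]{M}. Its analogue for the Kauffman bracket is false: Ren \cite{Re} found a counterexample with wrapping number four.

\begin{theorem}[Proof in Section \ref{s_solid}]\label{main}
Let $F$ be any compact connected oriented surface, let $L\subset F\times I$ be a link, and let $c\subset F$ be an essential simple closed curve or arc.
\begin{enumerate}
\item $L$ can be isotoped off $c\times I$ if and only if $m(L,c)=0$.
\item Suppose that $F$ is not a torus, and that $c$ is an arc or is non-zero in $H_1(F;\Z)$. If $m(L,c)\le3$, then $m(L,c)=w(L,c)$. In particular, equality holds whenever $w(L,c)\le5$.
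\item If Grigsby's conjecture holds over $\FF$, then $m(L,c)=w(L,c)$ for all $L$ and $c$, on every $F$ other than the torus.
\end{enumerate}
\end{theorem}

For the torus, part (1) is \cite[Theorem 1.2]{XZ2}, which we quote. Orientability cannot be dropped. In a twisted $I$-bundle, the groups of \cite{APS} for a curve bounding a M\"obius band are concentrated in degree $s=0$, although the curve need not be null-homotopic.

\section{Detection of simple closed curves}\label{s_detect}

\begin{corollary}\label{annular}
\begin{enumerate}
\item Let $\gamma\in\C(F)$. A link $L$ can be isotoped to lie over an annular neighborhood of $\gamma$ if and only if $H_s(L)=0$ for all $s\notin\Z\gamma$.
\item $L$ lies in a ball if and only if $H_s(L)=0$ for all $s\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are clearly necessary.

(1) We use lexicographic induction on the genus of $F$ and on $-\chi(F)$. For an annulus there is nothing to prove. For a torus, apply Theorem \ref{main}(1) with $c=\gamma$.

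Otherwise there is a non-separating curve or arc $c$ which is disjoint from $\gamma$ and not isotopic to it. Indeed, if a component of $F\setminus\gamma$ has positive genus, take a non-separating curve in it. If a component contains two circles of $\partial F$, take an arc joining them. The only remaining surface is the one-holed torus, where an essential arc disjoint from $\gamma$ will do.

By Theorem \ref{main}(1), we may assume that $L$ lies over the surface $F'$ obtained by cutting along $c$. Suppose that $H_{s'}(L)\ne0$ for some $s'\in\Z\C(F')$. By (S) we may take $s'\in\N\C(F')$. By (E), every curve in $s'$ is isotopic to $\gamma$ in $F$. It is then isotopic to $\gamma$ in $F'$, since $\gamma$ is not isotopic to $c$. So the inductive hypothesis applies to $F'$.

(2) This is trivial for the disk and the sphere. Otherwise, move $L$ over an annulus by (1), and apply Theorem \ref{main}(1) to a spanning arc.
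\end{proof}

The next theorem is \cite[Conjecture 1.1]{LXZ}.

\begin{theorem}\label{conj}
For every compact connected oriented surface $F$ and every non-empty link $L\subset F\times I$, we have $\dim H(L)\ge2$. Equality holds if and only if $L$ is isotopic to a simple closed curve in $F\times\{0\}$.
\end{theorem}

\begin{proof}
The inequality is part of Lemma \ref{rank}, and a simple closed curve has homology of dimension $2$. The theorem is known for the disk and the sphere \cite{KM}, and for the annulus \cite{XZ1}; see also \cite[Theorem 1.2]{LXZ}. Let $F$ be any other surface, and let $\dim H(L)=2$. If two different curves occurred in the degrees $s$ with $H_s(L)\neq0$, then (S) would give at least four such degrees. So Corollary \ref{annular}(1) moves $L$ over an annulus. By (E), its homology there also has dimension $2$, and the annular case applies.
\end{proof}

The surface bracket of Dye and Kauffman \cite{DK} gives a sufficient condition for a representative of a virtual knot to have minimal genus. The homology gives a condition which is also necessary. A different criterion, by a knot group, is given in \cite{CSW}.

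\begin{corollary}
Let $F$ be closed. A knot $K\subset F\times I$ is a minimal genus representative of its virtual knot if and only if $m(K,c)>0$ for every $c\in\C(F)$.
\end{corollary}

\begin{proof}
By Kuperberg's theorem \cite{Ku}, the genus is minimal exactly when $w(K,c)>0$ for every $c\in\C(F)$. Apply Theorem \ref{main}(1).
\end{proof}

\section{Thickened surfaces in a solid torus}\label{s_solid}

Let $V$ be a solid torus, regarded as a thickened annulus with core $z$. For a link $K\subset V$, write $\AKh^k(K)=H_{kz}(K)$, and let $\deg K$ be the largest $k$ for which this space is non-zero. A \emph{meridional surface} is a connected, oriented, properly embedded surface in $V$ whose boundary is one meridian. By (\ref{easy}), if $K$ meets a meridian disk in $n$ points, then $\deg K\le n$.

\begin{theorem}[Proof in Sections \ref{p_TL} and \ref{p_compare}]\label{compare}
Let $F$ be closed, of genus at least two. Fix an orientation preserving embedding $F\times I\subset V$ and a link $J\subset V\setminus(F\times I)$. If $L\subset F\times I$ and $\AKh^k(L\cup J)\ne0$, then there are a multicurve $b\subset F\times\{0\}$ and an element $t\in\N\C(F)$ such that
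$$\AKh^k(b\cup J)\ne0,\qquad b\le t,\qquad H_t(L)\ne0.$$
\end{theorem}

The proof builds on the description of $C(D)$ by cobordisms \cite{Bo}, and on the non-negative grading which Queffelec and Wedrich \cite{QW} used to obtain spectral sequences from embeddings of one surface in another. Here $F\times I$ may be embedded arbitrarily, and it may link $J$.

\begin{theorem}[Proof in Section \ref{p_merid}]\label{merid}
For every link $K\subset V$ there is a meridional surface, of genus $h$ and meeting $K$ transversely in $n$ points, such that $4h+n\le\deg K$.
\end{theorem}

Xie and Zhang \cite{XZ1} proved the bound with $2h+n$ in place of $4h+n$. We need the larger weight of the genus to handle separating curves. It comes from Roberts' spectral sequence \cite{Ro}, which Grigsby and Ni \cite{GN} used to detect closed braids.

\begin{proposition}[Proof in Section \ref{p_embed}]\label{embed}
Let $F$ be closed, of genus at least two. Let $c\in\C(F)$, let $m\ge0$, and put $N=m+1$. There are an orientation preserving embedding $F\times I\subset V$ and a link $J\subset V\setminus(F\times I)$ with the following properties.
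\begin{enumerate}
\item Some meridian disk meets $F\times I$ in $c\times I$, and meets $J$ in $2N$ points.
\item If $c$ is non-separating, every meridional surface meets $J$ in at least $2N$ points.
\item If $L\subset F\times I$, and some meridian disk meets $L\cup J$ transversely in at most $m+2N$ points, then $w(L,c)\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The disk and the sphere have no essential curves or arcs, and the torus is covered by \cite[Theorem 1.2]{XZ2}. Surfaces with boundary are reduced to closed ones in Section \ref{p_bdry}. So let $F$ be closed, of genus at least two, and apply Proposition \ref{embed} with $m=m(L,c)$.

Suppose that $\AKh^k(L\cup J)\ne0$. The multicurve $b$ given by Theorem \ref{compare} has $b\cdot c\le m$. After an isotopy, $b\cup J$ meets a meridian disk in at most $m+2N$ points, so $k\le m+2N$. Thus
\begin{equation}\label{degbound}
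\deg(L\cup J)\le m+2N .
\end{equation}
Theorem \ref{merid} now gives a meridional surface with $4h+n\le m+2N$.

If $m=0$, the right side is $2$, so $h=0$. If $c$ is non-separating and $m\le3$, then $n\ge2N$, so again $h=0$. If Grigsby's conjecture holds, then (\ref{degbound}) directly gives a meridian disk with $n\le m+2N$. In all three cases Proposition \ref{embed}(3) gives $w(L,c)\le m$, and (\ref{easy}) gives equality. Finally, $m<w\le5$ would imply $m\le3$ by parity, which proves the last sentence of (2).
\end{proof}

\section{The proofs}\label{s_proofs}

\subsection{Complexes of Temperley--Lieb diagrams}\label{p_TL}

In this subsection and the next, $F$ is closed, of genus at least two. Choose a coorientation of each $\gamma\in\C(F)$. It orders linearly the components of a multicurve which lie in the class $\gamma$.

Define an $\FF$-linear category $\T$ whose objects are multicurves. A \emph{diagram} from $b$ to $b'$ consists of one Temperley--Lieb diagram from $b_\gamma$ points to $b'_\gamma$ points for each $\gamma$. The diagrams form a basis of $\Hom(b,b')$. They are composed by stacking, and a closed loop has value $0$. Each diagram factors uniquely as a diagram of caps $b\to t$ followed by a diagram of cups $t\to b'$. We call the class $t$ its \emph{waist}. The waist of a composition is at most the waist of each factor. Complexes over $\T$ may have finite direct sums of objects as their terms.

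Let $\A(b)$ be the tensor product of one copy of $\FF e_+\oplus\FF e_-$ for each component of $b$, graded by $s\in\Z\C(F)$ as before. This is a functor on $\T$. A cup acts by $1\mapsto e_+e_-+e_-e_+$, and a cap acts by $e_\pm e_\mp\mapsto1$, $e_\pm e_\pm\mapsto0$.

For a multicurve $t$, let $\Lambda_t(b)$ be the quotient of $\Hom(t,b)$ by the diagrams containing a cap. These are the usual cell modules \cite{GL}, and they are functors of $b$. Let $\Sym_t$ be the quotient of $\A(t)$ by the images of all cups. Since we work modulo $2$,
$$\Sym_t=\bigotimes_\gamma\Sym^{t_\gamma}(\FF^2).$$
For $s\in\N\C(F)$, its part of degree $s$ has dimension one if $t-s\in2\N\C(F)$, and is zero otherwise.

\begin{lemma}\label{cells}
The functor $\A$ has a graded filtration with quotients $\bigoplus_{|t|=r}\Lambda_t\otimes\Sym_t$, for $r\geq 0$. Moreover, $\A$ is faithful.
\end{lemma}

\begin{proof}
Let $\A_{\le r}(b)$ be the sum of the images of all diagrams $t\to b$ with $|t|\le r$. Factoring diagrams through their waists gives natural surjections
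$$\bigoplus_{|t|=r}\Lambda_t(b)\otimes\Sym_t\longrightarrow\A_{\le r}(b)/\A_{\le r-1}(b).$$
If $a(p,n)$ is the number of diagrams of cups from $p$ points to $n$ points, then $\sum_p(p+1)\,a(p,n)=2^n$ by the Clebsch--Gordan rule. So the sources have total dimension $\dim\A(b)$, and all the surjections are isomorphisms.

The case $r=0$ shows that the crossingless matchings of $n$ points have linearly independent images in $(\FF^2)^{\otimes n}$. Bending all endpoints of a diagram to one side, and taking the tensor product over $\gamma$, proves faithfulness.
\end{proof}

\begin{lemma}\label{contract}
Let $\D\subset\N\C(F)$ be closed under passing to smaller elements. Let $X$ be a bounded complex over $\T$ such that the part of $\A(X)$ of degree $t$ is acyclic for all $t\in\N\C(F)\setminus\D$. If $G$ is a linear functor from $\T$ to vector spaces which vanishes on the multicurves in $\D$, then $G(X)$ is acyclic.
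\end{lemma}

\begin{proof}
We first show that $\Lambda_t(X)$ is acyclic for $t\notin\D$. Only finitely many of these complexes are non-zero, so we may use descending induction on $|t|$. By Lemma \ref{cells}, the acyclic complex $\A(X)_t$ is filtered by one copy of $\Lambda_t(X)$ and by complexes $\Lambda_{t'}(X)$ with $t'>t$. Such $t'$ are not in $\D$, so the latter complexes are acyclic. Hence so is $\Lambda_t(X)$.

The diagrams with waist in $\D$ span an ideal of $\T$. Let $\overline\T$ be the quotient by this ideal. The functor $G$ factors through $\overline\T$. For any object $y$, filter $\Hom_{\overline\T}(y,X)$ by the number of components of the waist. By the unique factorization of diagrams, the quotients are sums of complexes $\Lambda_t(y)\otimes\Lambda_t(X)$ with $t\notin\D$. So $\Hom_{\overline\T}(y,X)$ is acyclic for every $y$. As $X$ is bounded, the complex $\Hom_{\overline\T}(X,X)$ is acyclic too. Thus the identity of $X$ is null-homotopic over $\overline\T$, and $G(X)$ is contractible.
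\end{proof}

\subsection{Proof of Theorem \ref{compare}}\label{p_compare}

We use the following known properties of $\AKh^k$. It is a functor on links in $V$ and dotted, possibly non-orientable, cobordisms in $V\times[0,1]$, taken up to isotopy relative to the boundary. An unknotted sphere, split from the rest of a cobordism, evaluates to $1$ if it has exactly one dot, and to $0$ otherwise. A tube may be replaced by the sum of the two surfaces obtained by compressing it and putting a dot on one of the two new disks (\emph{neck cutting}).

These properties come from Bar-Natan's local theory \cite[Sections 8 and 11]{BN}. See \cite{GLW} for the annular setting, \cite[Proposition 3.7]{LS} for non-orientable cobordisms, and \cite{LZ} for the relations with dots. The extensions are compatible: each movie move takes place in a ball, where the surface can be oriented, and there are no signs over $\FF$.

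Fix $k$. For a link $K\subset F\times I$, put $G(K)=\AKh^k(K\cup J)$. Identify $F$ with $F\times\{0\}$. A dotted surface in $F\times[0,1]$, together with $J\times[0,1]$, then induces a map between the values of $G$ on its ends.

An \emph{annular cobordism} is a cobordism in $F\times[0,1]$ between multicurves, all of whose components are undotted annuli. Every diagram in $\T$ is realized by one. First cap off curves, by multiplying the caps of the diagram by the corresponding curves in annular neighborhoods. Then isotope the remaining curves, and create the cups in the same way.

\begin{lemma}\label{unique}
Two annular cobordisms which have the same boundary, and pair its circles in the same way, are isotopic relative to the boundary. Consequently $G$ defines a linear functor on $\T$.
\end{lemma}

\begin{proof}
Suppose that some of the components already coincide, and cut $F\times[0,1]$ along them. The pieces are irreducible and aspherical, and their fundamental groups inject into $\pi_1F$. The next two corresponding annuli lie in the same piece, because they have the same boundary. Let $\gamma\in\pi_1F$ be represented by a boundary circle.

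Since $\gamma$ is not conjugate to its inverse, the two annuli have parametrizations which agree on the boundary. Their spanning arcs differ by an element commuting with $\gamma$, hence by a power of $\gamma$. After changing one parametrization by Dehn twists, the annuli are therefore homotopic in the piece, relative to their boundary. By \cite[Corollary 5.5]{W}, they are isotopic by an isotopy fixed on the boundary of the piece. Induction proves the first statement.

Now stack the realizations of two diagrams. If no closed loop appears, the result realizes the composite diagram. Otherwise, an innermost loop gives a torus which bounds a solid torus disjoint from the other components. Neck cutting evaluates this torus to $1+1=0$, as required.
\end{proof}

Let $D\subset F$ be a diagram of $L$. Place each crossing in a small ball, so that $L$ and the smoothings $D_\sigma$ agree outside these balls. After an isotopy of $V$, the balls project to disjoint disks in the annulus, in each of which the diagram of $L\cup J$ is just the given crossing. Filter the annular complex of $L\cup J$ by the markers at these crossings. We obtain a spectral sequence converging to $G(L)$, with first page
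$$E_1=\bigoplus_\sigma G(D_\sigma),$$
whose differential is the sum of the maps induced by the saddles $D_\sigma\to D_{\sigma'}$.

Let $b_\sigma$ be the union of the essential circles of $D_\sigma$. Neck cutting gives
$$G(D_\sigma)\cong\bigoplus_\ell G(b_\sigma),$$
where $\ell$ runs over the labelings of the trivial circles. The inclusion of the summand $\ell$ fills the trivial circles with disks, dotted where the label is $+$. The projection onto it uses disks dotted where the label is $-$. The numbers $i$, $\tau$ and $j$ are defined for each pair $(\sigma,\ell)$.

The matrix entry of the differential from $(\sigma,\ell)$ to $(\sigma',\ell')$ is induced by the saddle cobordism with these disks attached. Each trivial circle not involved in the saddle gives a sphere. Evaluating such spheres, innermost first, shows that the entry vanishes unless $\ell=\ell'$ on those circles. Let $Q$ be the component containing the saddle. If two of the circles involved are trivial, so is the third. This leaves three cases.

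\begin{itemize}
\item[(a)] All the circles involved are trivial. Then $Q$ is a sphere. It has exactly one dot precisely for the terms in (\ref{d1}). In those terms $\tau$ rises by one, and the entry is the identity.
\item[(b)] Exactly one of three circles involved is trivial. Then $Q$ is an annulus with essential boundary. Either $Q$ has a dot and $\tau$ falls by one, or $Q$ has no dot and $\tau$ rises by one. In the latter case the entry is an annular cobordism. It realizes an identity diagram, a cap or a cup, and $\A$ sends this diagram to the corresponding map in (\ref{d2}).
\item[(c)] No circle involved is trivial. Then $\tau$ is unchanged. This includes the saddles from one circle to one circle.
\end{itemize}

Since $i$ always falls by two, no entry increases $j=i+2\tau$. Thus $j$ filters $E_1$. Let $X=\bigoplus_{\sigma,\ell}b_\sigma$, equipped with the matrix of diagrams found in (a) and (b) for the entries which preserve $j$. By construction $\A(X)=C(D)$. Since $\A$ is faithful, $X$ is a complex over $\T$. By Lemma \ref{unique}, the associated graded complex of $E_1$ is $G(X)$.

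Let $\D$ consist of the elements $b\in\N\C(F)$ such that $b\le t$ for some $t\in\N\C(F)$ with $H_t(L)\ne0$. Suppose that $G$ vanishes on all multicurves in $\D$. Then $G(X)$ is acyclic by Lemma \ref{contract}. Hence $E_1$ is acyclic, and $G(L)=0$. This is the contrapositive of Theorem \ref{compare}. \qed

\subsection{Proof of Theorem \ref{merid}}\label{p_merid}

Regard $V$ as the exterior of an unknot $B\subset S^3$, and let $\Delta$ be a meridian disk. We may assume that $K$ has odd linking number with $B$. For otherwise, add a core circle which is disjoint from a diagram of $K$. This raises $\deg K$ by one, and the new circle meets every meridional surface.

Let $p\colon Y\to S^3$ be the double cover branched over $K$, with involution $\iota$. Then $\widetilde B=p^{-1}(B)$ is a knot, with Seifert surface $\widetilde\Delta=p^{-1}(\Delta)$. Let $g$ be the least genus of a Seifert surface of $\widetilde B$, over all homology classes. We quote two facts about knot Floer homology.

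\begin{itemize}
\item[(HF1)] If $R$ is a Seifert surface of $\widetilde B$ of genus $g$, then $\HFK(Y,\widetilde B,[R],g)\ne0$.
\item[(HF2)] If $\HFK(Y,\widetilde B,[\widetilde\Delta],a)\ne0$, then $\deg K\ge2a+1$.
\end{itemize}

The first is genus detection; see \cite{OS} and \cite[Theorems 1.4 and 1.5]{J}. Closed connected summands of the knot exterior only tensor the group with their $\widehat{HF}$, which is non-zero \cite{AL}.

The second follows from \cite[Proposition 1.1]{Ro}; see also \cite{GW1,GW2}. That result is a spectral sequence from $\AKh(\overline K)\otimes(\FF e_+\oplus\FF e_-)$, where $\overline K$ is the mirror image, to the knot Floer homology of the connected sum of $\widetilde B$ with the genus one Borromean knot. In it, the annular degree corresponds to twice the Alexander grading defined by the lifted disk. The connected sum has non-zero homology in Alexander grading $a+1$, which gives (HF2).

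The following lemma is a version, for an involution of an arbitrary manifold, of Edmonds' theorem on periodic knots \cite{Ed}.

\begin{lemma}\label{equiv}
There is a meridional surface $S$, transverse to $K$, such that $p^{-1}(S)$ is a Seifert surface of genus $g$.
\end{lemma}

\begin{proof}
On the torus $p^{-1}(\partial V)$ choose coordinates in which $\iota(\theta,\phi)=(\theta+\pi,\phi)$ and the longitudes of $\widetilde B$ are the curves $\phi=\mathrm{const}$. Consider Seifert surfaces $R\subset p^{-1}(V)$ of genus $g$, with boundary $\phi=\varepsilon\cos\theta$, which are transverse to the fixed set of $\iota$ and to $\iota R$. They exist: tilt the tangent planes at the fixed points so that they are not invariant, and put the rest of $p(R)$ in general position. Choose $R$ so that $R\cap\iota R$ has as few components as possible.

We claim that there is no disk $\delta\subset\iota R$ with $\delta\cap R=\partial\delta$ a circle of $R\cap\iota R$. Suppose there is one. As $R$ has least genus, it is incompressible, so $\partial\delta$ bounds a disk $\delta'\subset R$. Push $\delta$ off $\iota R$ to a disk $\delta^+$ whose boundary lies on $R$ just outside $\delta'$. Let $R'$ be obtained from $R$ by replacing the disk bounded by $\partial\delta^+$ with $\delta^+$. It is a Seifert surface of genus $g$.

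The disks $\delta^+$ and $\iota\delta^+$ are disjoint. Indeed, if $\partial\delta$ is not invariant, then $\delta\cap\iota\delta=\emptyset$. If it is invariant, then $\iota\delta=\delta'$, and the two disks meet only along their boundary. The surfaces $R$ and $\iota R$ divide a neighborhood of this circle into four quadrants. The disk $\delta^+$ runs in the quadrant between $\delta$ and $R\setminus\delta'$, while $\iota\delta^+$ runs in the opposite quadrant.

It follows that $R'\cap\iota R'$ is a union of components of $R\cap\iota R$ other than $\partial\delta$. This contradicts the choice of $R$ and proves the claim.

Give $\iota R$ the orientation carried over from $R$. Let $R^*$ be the oriented double curve sum of $R$ and $\iota R$, formed in an invariant neighborhood of their intersection. It is embedded and invariant, and $\chi(R^*)=2\chi(R)$. The involution preserves its orientation, so $R^*$ is transverse to the fixed set. Its boundary consists of two invariant, coherently oriented longitudes, obtained by smoothing $\phi=\pm\varepsilon|\cos\theta|$.

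No component of $R^*$ is a sphere. Such a sphere would be assembled from pieces of $R$ and $\iota R$ cut along circles, and one of the pieces would be a disk. That disk, or its image under $\iota$, is excluded by the claim.

The two boundary circles lie on different components of $R^*$. Otherwise a connected component of $p(R^*)$ would represent twice the generator of $H_2(V,\partial V)$. This is impossible, since a connected oriented surface either separates or meets some loop exactly once.

Thus $R^*$ contains two disjoint invariant Seifert surfaces $R_1,R_2$. All other components have $\chi\le0$, so $\chi(R_1)+\chi(R_2)\ge2\chi(R)$. By the minimality of $g$, both have genus $g$. Take $S=p(R_1)$.
\end{proof}

The surfaces $S$ and $\Delta$ are homologous in $(V,\partial V)$. By the transfer, $[p^{-1}(S)]=[\widetilde\Delta]$. So (HF1) and (HF2) give $\deg K\ge2g+1$. If $S$ has genus $h$ and meets $K$ in $n$ points, then $1-2g=2(1-2h)-n$. That is, $2g+1=4h+n$. \qed

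\subsection{Proof of Proposition \ref{embed}}\label{p_embed}

Let $F$ have genus $g$. Choose a Heegaard splitting
$$S^3=W\cup(F\times[-1,3])\cup W'$$
in which $c\times\{-1\}$ bounds a disk $E\subset W$. This is possible because the meridian disks of a handlebody realize every topological type of essential curve. The curve $B=c\times\{3\}$ bounds the disk $\Delta=E\cup(c\times[-1,3])$. Let $V$ be the exterior of a thin neighborhood of $B$. Put $N'=m+2N+1$. The link $J$ is the union of three links.

\begin{itemize}
\item Take a standard free basis $x_1,\dots,x_g$ of $\pi_1W$ such that $E$ is dual to $x_1$, or separates an initial segment of the basis from the rest. Let $J_1\subset W$ consist of $N$ disjoint knots, each representing $x_1^2\cdots x_g^2$ and meeting $E$ in two points.
\item Let $J_2\subset W'$ consist of $N'$ disjoint knots, each representing the same word in a free basis of $\pi_1W'$.
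\item Choose a finite family of simple closed curves in $F\setminus c$ which includes a parallel copy of $c$ and fills each component of $F\setminus c$. An essential curve having zero intersection number with the whole family is isotopic to $c$. Let $J_3\subset F\times(1,2)$ consist of $N'$ copies of this family, all the curves lying at different levels.
\end{itemize}

Property (1) is clear. If $c$ is non-separating, each knot of $J_1$ has linking number $\pm2$ with $B$, which gives (2).

To prove (3), let $\kappa$ be a knot of $J_1$ and $\kappa'$ a knot of $J_2$. The surface $\partial W$ is incompressible in $W\setminus\kappa$. Otherwise $\langle x_1,\dots,x_g\mid x_1^2\cdots x_g^2\rangle$ would have $\Z$ as a free factor, which is false for the group of a closed non-orientable surface. The same holds for $W'$ and $\kappa'$. By the loop theorem and van Kampen's theorem,
\begin{equation}\label{inj}
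\pi_1(F\times\{t\})\to\pi_1\bigl(S^3\setminus(\kappa\cup\kappa')\bigr)\quad\text{is injective for }t\in[-1,3].
\end{equation}

Put $M=F\times[-1,2]$. Among the disks bounded by $B$ which meet $L\cup J$ transversely in at most $m+2N$ points, choose one, $\Delta'$, which meets $\partial M$ transversely in as few circles as possible. All these circles are essential in $\partial M$. For otherwise, take one which bounds an innermost disk in $\partial M$, and replace the subdisk of $\Delta'$ which it bounds by a push-off of that disk. This reduces the number of circles and creates no intersections with $L\cup J$.

Since $N'>m+2N$, the disk $\Delta'$ misses some knot $\kappa'$ of $J_2$. It also misses one entire copy of the family in $J_3$.

Let $\delta$ be $\Delta'$ itself, or a subdisk bounded by a circle of $\Delta'\cap\partial M$. Its boundary is essential in a level surface. By (\ref{inj}), $\delta$ meets every knot $\kappa$ of $J_1$. It does so an even number of times, since $\kappa$ is zero in $H_1(W;\Z/2)$ and $\partial\delta$ lies outside the interior of $W$. Hence
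$$|\delta\cap J_1|\ge2N.$$
In particular $\Delta'$ enters $W$. As $4N>m+2N$, no two of the subdisks are disjoint. So the circles are nested, and the innermost subdisk lies in $W$.

Consequently, two consecutive circles bound an annulus $P\subset\Delta'\cap M$ which joins $F\times\{-1\}$ to $F\times\{2\}$. It is disjoint from the interior of the innermost subdisk, so it meets $L$ in at most $m$ points. Being incompressible, $P$ is isotopic to $c'\times[-1,2]$ for some essential simple closed curve $c'$ \cite{W}.

The annulus $P$ misses one copy of the family in $J_3$. So every curve of the family is homotopic off $c'$, and $c'$ is isotopic to $c$. An ambient isotopy of $M$ taking $P$ to $c\times[-1,2]$ now shows that $w(L,c)\le m$. \qed

\subsection{Surfaces with boundary}\label{p_bdry}

Let $\partial F\ne\emptyset$. If $c$ is parallel to a boundary circle, then $w(L,c)=m(L,c)=0$, so we exclude this case. Form a closed surface $\widehat F$ by gluing to $F$ a connected surface $F^\circ$ of genus two along all of $\partial F$. If $c$ is closed, put $\hat c=c$. If $c$ is an arc, complete it to a closed curve $\hat c$ by a non-separating arc $c^\circ\subset F^\circ$.

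The curve $\hat c$ is essential, and it is not homotopic to a component of $\partial F$. When $c$ is an arc, this follows from the bigon criterion. Under the hypothesis of Theorem \ref{main}(2), $\hat c$ is non-separating. We claim that
\begin{equation}\label{chain}
m(L,\hat c)\le m(L,c)\le w(L,c)\le w(L,\hat c).
\end{equation}
Each part of Theorem \ref{main} for $(\widehat F,\hat c)$ then implies the same part for $(F,c)$.

The first inequality follows from (E) and (S), and the second is (\ref{easy}). For the third, take an annulus $P\subset\widehat F\times I$ with boundary $\hat c\times\partial I$ which meets $L$ in $w(L,\hat c)$ points and is transverse to $Z=\partial F\times I$. A circle of $P\cap Z$ cannot be essential in $Z$. It would be a core of $P$, and $\hat c$ would be homotopic to a component of $\partial F$. The inessential circles bound disks in both $P$ and $Z$. Remove them by surgery along innermost disks of $Z$, which miss $L$.

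If $c$ is closed, then $P$ now lies in $F\times I$. If $c$ is an arc, then $P\cap Z$ consists of two arcs. Each joins the top to the bottom, since neither $c$ nor $c^\circ$ is homotopic into $\partial F$ relative to its endpoints. So $P\cap(F\times I)$ is a product disk.

In either case $P\cap(F\times I)$ is isotopic to $c\times I$ \cite{W}, and it meets $L$ in at most $w(L,\hat c)$ points. This proves (\ref{chain}) and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{GLW}

\bibitem[AL]{AL} A. Alishahi, R. Lipshitz, \emph{Bordered Floer homology and incompressible tangles}, Ann. Inst. Fourier 69 (2019).

\bibitem[APS]{APS} M. M. Asaeda, J. H. Przytycki, A. S. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004) 1177--1210.

\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005) 1443--1499.

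\bibitem[Bo]{Bo} J. Boerner, \emph{A new perspective for an existing homology theory of links embedded in $I$-bundles}, arXiv:0801.3227.

\bibitem[CSW]{CSW} J. S. Carter, D. S. Silver, S. G. Williams, \emph{Invariants of links in thickened surfaces}, arXiv:1304.4655.

\bibitem[DK]{DK} H. A. Dye, L. H. Kauffman, \emph{Minimal surface representations of virtual knots and links}, arXiv:math/0401035.

\bibitem[Ed]{Ed} A. L. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984) 109--113.

\bibitem[GL]{GL} J. J. Graham, G. I. Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996) 1--34.

\bibitem[GLW]{GLW} J. E. Grigsby, A. M. Licata, S. M. Wehrli, \emph{Annular Khovanov homology and knotted Schur--Weyl representations}, Compos. Math. 154 (2018).

\bibitem[GN]{GN} J. E. Grigsby, Y. Ni, \emph{Sutured Khovanov homology distinguishes braids from other tangles}, Math. Res. Lett. 21 (2014).

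\bibitem[GW1]{GW1} J. E. Grigsby, S. M. Wehrli, \emph{Khovanov homology, sutured Floer homology, and annular links}, arXiv:0907.4375.

\bibitem[GW2]{GW2} J. E. Grigsby, S. M. Wehrli, \emph{On gradings in Khovanov homology and sutured Floer homology}, arXiv:1010.3727.

\bibitem[J]{J} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008) 299--350.

\bibitem[K]{K} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000) 359--426.

\bibitem[KM]{KM} P. B. Kronheimer, T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011) 97--208.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. 3 (2003) 587--591.

\bibitem[LS]{LS} R. Lipshitz, S. Sarkar, \emph{A mixed invariant of non-orientable surfaces in equivariant Khovanov homology}, arXiv:2109.09018.

\bibitem[LXZ]{LXZ} Z. Li, Y. Xie, B. Zhang, \emph{Instanton homology and knot detection on thickened surfaces}, arXiv:2208.13963.

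\bibitem[LZ]{LZ} A. S. Levine, I. Zemke, \emph{Khovanov homology and ribbon concordance}, arXiv:1903.01546.

\bibitem[M]{M} G. Martin, \emph{Annular Khovanov homology and meridional disks}, J. Knot Theory Ramifications 32 (2023).

\bibitem[OS]{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004) 311--334.

\bibitem[QW]{QW} H. Queffelec, P. Wedrich, \emph{Khovanov homology and categorification of skein modules}, arXiv:1806.03416.

\bibitem[Re]{Re} Q. Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.

\bibitem[Ro]{Ro} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013) 413--467; arXiv:0706.0741.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

\bibitem[XZ1]{XZ1} Y. Xie, B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

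\bibitem[XZ2]{XZ2} Y. Xie, B. Zhang, \emph{Instantons and Khovanov skein homology on $I\times T^2$}, arXiv:2005.12863.

\end{thebibliography}

\end{document}
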